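\documentclass[onecolumn,amsmath,amssymb,aps]{revtex4-1}

\def\mC{\mathbb{C}}
\def\mP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\cN{\mathcal{N}}
\def\cA{\mathcal{A}}
\def\vol{\mathrm{vol}}
\def\ord{\mathrm{ord}}
\def\tr{\mathrm{tr}\,}
\def\Sym{\mathrm{Sym}}

\begin{document}

\title{All primary fields of the free scalar and Ricci-flat K\"ahler cones}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A holomorphic sector of the primary fields of the free four dimensional scalar is known to be the ring of functions on a Calabi-Yau orbifold. We show that the complete space of primaries made of $n$ scalars in $d$ dimensions is the ring of functions on a Ricci-flat K\"ahler cone. The cone is the variety of $n$ null momenta with vanishing sum, divided by permutations. For $n,d\ge3$ the momentum variety carries such a metric exactly when $(n-2)(d-2)\ge 3$, which in four dimensions means every $n\ge4$. The proof establishes the K-polystability of this singular intersection of quadrics. We obtain the volume of the Sasaki-Einstein link, and extend the result to free vector and matrix theories.
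\end{abstract}

\maketitle

\section{\label{sec:Intro} Introduction}

De Mello Koch, Rabambi, Rabe and Ramgoolam \cite{DRRR,long} found that the holomorphic primaries made of $n$ free scalars in four dimensions are the functions on the Calabi-Yau orbifold
\begin{equation}\label{orb}
(\mC^2)^n/(\mC^2\times S_n).
\end{equation}
The remaining primaries also fit into a ring \cite{HLMM,DR}. In $d$ dimensions, the primaries made of $n$ scalars are the $S_n$ invariant functions on
\begin{equation}\label{X}
X_{n,d}=\{\,p_1,\dots,p_n\in\mC^d \;:\; p_I\cdot p_I=0,\quad p_1+\dots+p_n=0\,\}.
\end{equation}
This variety is a complete intersection with a palindromic Hilbert series \cite{DR,RSS}. For $d=3,4$ it has a spinor description \cite{HM}.

The orbifold (\ref{orb}) has an obvious flat metric. For a non-linear cone such as (\ref{X}), palindromy provides a holomorphic top form but does not provide a metric. Many cones with such a form admit no Ricci-flat K\"ahler cone metric \cite{GMSY}, and the missing condition is K-polystability \cite{CS}. In this paper we prove that the condition holds. Write
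\begin{equation}
N=d(n-1)-n,\qquad a=d(n-1)-2n ,
\end{equation}
and let $Y_{n,d}$ be the projective variety over which $X_{n,d}$ is the cone. The result is the following.

\medskip
\noindent\emph{Let $n,d\ge3$ and suppose that}
\begin{equation}\label{range}
(n-2)(d-2)\ge3 .
\end{equation}
\emph{Then $Y_{n,d}$ is a K-polystable Fano variety of dimension $N-1$. The cone $X_{n,d}$ has a Ricci-flat K\"ahler metric $\frac i2\partial\bar\partial r^2$, invariant under real rotations, reflections and $S_n$, whose radius scales as $r(tp)=|t|^{a/N}r(p)$. Consequently all the primaries made of $n$ scalars are the polynomial functions on the Ricci-flat K\"ahler cone}
\begin{equation}\label{cone}
X_{n,d}/S_n .
\end{equation}

\noindent As usual on a singular space, the metric is smooth on the smooth locus of $X_{n,d}$ and has a locally bounded potential. The range (\ref{range}) is sharp, because $X_{n,d}$ is not normal in the three remaining cases. For $d=4$ the cone (\ref{cone}) has dimension $3n-4$. It contains the orbifold (\ref{orb}), of dimension $2n-2$, as the locus where all momenta lie in a fixed null plane. We prove existence of the metric and do not obtain a formula for it.

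K\"ahler-Einstein metrics are known on smooth intersections of two quadrics \cite{AGP}. Recent work treats other complete intersections \cite{CDD,Hu} and some very symmetric singular hypersurfaces \cite{Kim}. To our knowledge these results do not cover the varieties $Y_{n,d}$, which are singular and non-generic, with unbounded codimension and index. For $n=3$ the variety is spherical, so the criterion of \cite{Delcroix} offers another route in that case.

The argument runs by contradiction. A failure of polystability singles out an invariant irreducible subvariety $Z\subset Y_{n,d}$. By symmetry, either none or all of the invariants $p_I\cdot p_J$ with $I\ne J$ vanish on $Z$. Section \ref{sec:Wronskians} excludes the first possibility by an estimate on Wronskians. Section \ref{sec:Null} excludes the second by a version of the Lichnerowicz bound of \cite{GMSY} for several functions.

\section{\label{sec:Ring} Many-body momentum variety and its singularities}

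Let $V_H$ be the irreducible representation $[n-1,1]$ of $S_n$. The solutions of momentum conservation form the space $W=\mC^d\otimes V_H$, which is irreducible under $G=O(d,\mC)\times S_n$. The ring of $X=X_{n,d}$ is
\begin{equation}
R=\mC[W]/(p_1\cdot p_1,\dots,p_n\cdot p_n)=\bigoplus_{k\ge0}R_k .
\end{equation}
The quadrics impose the equation of motion, and momentum conservation removes descendants. The primaries of dimension $n(d-2)/2+k$, with all their spin components, are the $S_n$ invariants in $R_k$ \cite{HLMM,DR}. The product in $R$ keeps $n$ fixed and should not be confused with the operator product.

We first check that $\dim X=N$ for all $n,d\ge3$, so that the quadrics form a regular sequence. For $n=3$ the equations say that $p_1,p_2$ span a null subspace. Independent pairs, if there are any, have $2d-3=N$ parameters, and dependent pairs have $d\le N$. For larger $n$ use the family
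\begin{equation}\label{family}
p_I\cdot p_I=0,\qquad p_1+\dots+p_{n-1}+t\,p_n=0 .
\end{equation}
Its fibre is $X_{n,d}$ for $t\neq0$ and $X_{n-1,d}\times Q$ for $t=0$, where $Q\subset\mC^d$ is the null cone. Semicontinuity of dimension gives the claim by induction. With $\cN_k=\dim R_k$ we therefore have
\begin{equation}\label{hilb}
H(s)=\sum_k\cN_ks^k=\frac{(1-s^2)^n}{(1-s)^{N+n}} .
\end{equation}
Thus $Y=Y_{n,d}$ has degree $2^n$, and adjunction gives $-K_Y=\cO(a)$.

A linear relation $\sum_Ic_I\,p_I\cdot dp_I=0$ on $W$ means that the vectors $c_Ip_I$ are all equal. Hence $X$ is smooth where the momenta are non-zero and not all parallel. It is singular where they are all parallel, and this locus has codimension $(n-2)(d-2)-1$. So $X$ is not normal when (\ref{range}) fails.

Three dimensions can be traded for three particles. For $d=3$ write $p_I=\lambda_I\lambda_I$, with $\lambda_I\in\mC^2$ defined up to sign, as in \cite{HM}. Momentum conservation says that the two vectors $(\lambda_I^1),(\lambda_I^2)\in\mC^n$ span a null subspace, so
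\begin{equation}\label{dual}
X_{n,3}=X_{3,n}/\mathbb{Z}_2^{\,n}.
\end{equation}
For $n\ge5$ the action is free outside the loci $\lambda_I=0$, which have codimension two.

In the range (\ref{range}), $X$ is normal with rational singularities. This property persists under small deformations \cite{Elkik}, so (\ref{family}) reduces it to three starting cases.

For $X_{3,d}$ with $d\ge5$, use the $GL(2)$ symmetry to make $p_1,p_2$ both non-zero at a given singular point other than the vertex. In light cone coordinates $p_I=t_I(1,B_I,\frac12B_I\cdot B_I)$, the remaining equation is $(B_1-B_2)\cdot(B_1-B_2)=0$, a quadric of rank $d-2\ge3$. So $Y_{3,d}$ is a Fano variety with canonical singularities, and the cone over it has rational singularities.

The second case, $X_{5,3}$, is a finite quotient of $X_{3,5}$. For the third, writing $p_I=\lambda_I\tilde\lambda_I$ exhibits $X_{4,4}$ as a torus quotient of the variety of complexes $\mC^2\to\mC^4\to\mC^2$. That variety is reduced and has rational singularities \cite{complexes}. Quotients by reductive groups preserve rational singularities \cite{Boutot}, which settles both cases.

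Rational Gorenstein singularities are canonical, and $a>0$ in the range (\ref{range}). Thus $Y$ is a Fano variety with canonical singularities.

\section{\label{sec:Stability} Stability with $O(d)\times S_n$ symmetry}

For a valuation $u$ on $Y$, let $A(u)$ be its log discrepancy. For a monomial valuation at a smooth point, this is the sum of the weights of the coordinates. The mean order of vanishing is \cite{BJ}
\begin{equation}
S(u)=\lim_{k\to\infty}\frac1{k\cN_k}\max\sum_iu(f_i),
\end{equation}
where the maximum is over bases $\{f_i\}$ of $R_k$. A valuation $v$ centred at the vertex of an $N$ dimensional cone has volume
\begin{equation}\label{vol}
\vol(v)=\lim_{\epsilon\to0}\epsilon^N\sum_fe^{-\epsilon v(f)},
\end{equation}
where $f$ runs over a homogeneous basis of the associated graded ring. Its normalized volume is $A(v)^N\vol(v)$. We use the following theorems about Fano varieties and cones with klt (for example canonical) singularities.

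\begin{enumerate}
\item[(a)] A Fano variety has a K\"ahler-Einstein metric if and only if it is K-polystable \cite{Berman,LXZ}.
\item[(b)] The normalized volume of a singularity has a minimizer $v$, unique up to scale. It is quasi-monomial, and its associated graded ring is finitely generated and defines a K-semistable Fano cone $(X_0,\xi)$. Here $\xi$ is the grading induced by $v$, and $A(\xi)=A(v)$. See Theorem 1.2 of \cite{XZ}, and \cite{LX}.
\item[(c)] A Fano cone $(X_0,\xi)$ is K-semistable if and only if $\xi$ minimizes the normalized volume. For the cone over a Fano variety with its usual grading, this is equivalent to K-semistability of the variety \cite{LX}.
\item[(d)] Let a reductive group act on a Fano variety which is K-semistable but not K-polystable. Then there is a non-trivial equivariant special degeneration with zero Futaki invariant, and its central fibre is K-semistable \cite{Zhuang,LWX}. For $Y$, such a degeneration is given by a divisorial valuation $u$ with $A(u)=aS(u)$ \cite{Fujita}.
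\item[(e)] On a K-semistable Fano variety, the cotangent sheaf $\Omega$ is slope semistable with respect to $-K$. So is the extension $0\to\Omega\to\mathcal E\to\cO\to0$ defined by the first Chern class. See Sections 2 and 3 of \cite{DGP}.
\end{enumerate}

The case $d=3$ will follow from (\ref{dual}). So assume (\ref{range}) with $d\ge4$, and suppose that $Y$ is not K-polystable. We claim that there is a non-trivial $G$ invariant valuation $u$ on $Y$ whose graded ring defines a K-semistable cone $(X_0,\xi)$, with $A(\xi)=N$, such that
\begin{eqnarray}
A(u)&\le& a\,S(u),\label{bad1}\\
w&\le& N/a .\label{bad2}
\end{eqnarray}
Here $w$ is the common $\xi$-weight of the components of the $p_I$, regarded as functions on $X_0$.

If $Y$ is K-semistable, take $u$ from (d) and let $\xi$ be $N/a$ times the degree. Both relations are then equalities.

Otherwise take the minimizer $v$ on $X$, scaled so that $A(v)=N$. By uniqueness it is invariant under $G$ and under dilatations. Since $R_1$ is irreducible, $v$ takes a single value $w$ on non-zero linear forms. Hence $v=wk+u$ on $R_k$ for an invariant valuation $u$ on $Y$, and $N=aw+A(u)$. By (c), $u$ is non-trivial, so (\ref{bad2}) holds strictly. Convexity of the exponential in (\ref{vol}) gives $\vol(v)\ge2^n(w+S(u))^{-N}$. The grading by degree has normalized volume $2^na^N$, so minimality implies $N\le a(w+S(u))$. This is (\ref{bad1}).

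Let $Z\subsetneq Y$ be the centre of $u$. It is irreducible and $G$ invariant, and it lies in no hyperplane because $W$ is irreducible. A homogeneous polynomial $f$ in the $p_I$ vanishes on $X_0$ exactly when $u(f)>0$. The $p_I$ therefore define a dominant map from $X_0$ to the cone over $Z$.

Let $Y^\circ$ be the open set where $p_I\cdot p_J\ne0$ for all $I\neq J$. Since $S_n$ permutes the pairs transitively, either $Z$ meets $Y^\circ$ or every $p_I\cdot p_J$ vanishes on $Z$.

\section{\label{sec:Wronskians} Counting with Wronskians}

We show that every valuation whose centre meets $Y^\circ$ satisfies
\begin{equation}\label{generic}
a\,S(u)\le\frac{a(N+3)}{N(a+3)}\,A(u).
\end{equation}
The coefficient is less than one because $a<N$. This contradicts (\ref{bad1}) if $Z$ meets $Y^\circ$. The statements below about a point $z\in Y^\circ$ hold over any algebraically closed field of characteristic zero.

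\subsection{Tangent quadrics}

The tangent space $T$ at $z=(p_I)$ consists of variations with $p_I\cdot\dot p_I=0$ and $\sum_I\dot p_I=0$, modulo $z$. It carries the quadrics $q_I=\dot p_I\cdot\dot p_I$. We claim that $T$ has a subspace $T_1$ on which
\begin{equation}\label{normal}
q_I=x_I^2+y_I\cdot y_I,\qquad x_I\in\mC,\quad y_I\in\mC^{d-3},\quad\sum_Iy_I=0 .
\end{equation}
The variables are otherwise free, so $\dim T_1=n+(d-3)(n-1)=a+3$.

Let $U$ be the span of the $p_I$, and put $E_I=p_I^\perp/p_I$. The image of $T$ in $\bigoplus_IE_I$ consists of the tuples $(e_I)$ with $\sum_I\beta\cdot e_I=0$ for all $\beta\in U^\perp$. Since $p_I\notin U^\perp$, the space $U^\perp$ embeds isometrically in every $E_I$. By Witt's theorem we can identify all the $E_I$ with $E_1$, compatibly with these embeddings.

The vectors $p_1,p_2,p_3$ have non-zero Gram determinant, so their span contains a unit vector $\varepsilon$ orthogonal to $p_1$ and $p_2$. It defines a unit vector of $E_1$ orthogonal to $U^\perp$. All tuples $e_I=x_I\varepsilon+y_I$ with $y_I\perp\varepsilon$ and $\sum_Iy_I=0$ then lie in the image of $T$. Any linear lift of them gives $T_1$. In particular the $q_I$ form a regular sequence, as one sees by setting $y=0$.

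Let $\zeta$ denote linear coordinates on $T$. For any regular sequence $q$ of $n$ quadrics on $T$, define
\begin{equation}
\cV_k(q)=\mathrm{Span}\{\zeta^\alpha q^\beta:\ |\alpha|+|\beta|\le k\}.
\end{equation}
This space is obtained by setting $t=1$ in the degree $k$ part of
\begin{equation}\label{model}
\mC[t,\zeta,\theta_1,\dots,\theta_n]/(t\theta_I-q_I(\zeta)),
\end{equation}
where all generators have degree one. The ring (\ref{model}) is a complete intersection in which $t$ is not a zero divisor. It follows that $\dim\cV_k(q)=\cN_k$. It also follows that the dimension $m_j$ of the part of $\cV_k(q)$ of degree $j$ in $\zeta$ does not depend on $q$.

Now expand elements of $R_k$ about $z$ and keep their lowest order terms. For $k=1$ we obtain $1$, the $\zeta$'s, and the $q_I$, the last from the linear forms $p_I(z)\cdot p_I$. For general $k$ we obtain at least $\cV_k(q)$. By the dimension count we obtain exactly $\cV_k(q)$.

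\subsection{From valuations to weights}

The graded space $\cV_k(q)$ has a Pl\"ucker tensor in $\bigotimes_j\Lambda^{m_j}\Sym^jT^*$. In a basis of $T^*$, its components are labelled by sets $\cA$ of monomials, with $m_j$ monomials of degree $j$. Give the basis vectors weights $\omega_l\ge0$, and let $\omega(\cA)$ be the total weight of the monomials in $\cA$. Put $\tr\omega=\sum_l\omega_l$ and
\begin{equation}
\mu_k(q,\omega)=\min\{\omega(\cA):\ \hbox{the component $\cA$ is non-zero}\}.
\end{equation}
Both numbers depend only on the filtration of $T^*$ defined by the weights.

Let $E$ be a prime divisor on a smooth birational model of $Y$ whose centre meets $Y^\circ$. Let $z$ be the point of $Y^\circ$ that it defines over the algebraic closure of its function field. We claim that there are weights at $z$ such that, for every basis $\{f_i\}$ of $R_k$,
\begin{equation}\label{reduce}
\sum_i\ord_Ef_i\le\mu_k(q,\omega),\qquad\tr\omega=A(\ord_E).
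\end{equation}

Divide the $f_i$ by the $k$th power of a linear form which is non-zero at $z$, so that they lie in the function field $K$ of $Y$. Taylor expansion at the generic point of $Y$ filters $R_k\otimes K$ by order of vanishing. The graded pieces are subspaces of $\Sym^j\Omega_K$ of dimension $m_j$. The wedge product of the $f_i$ thus defines, independently of coordinates, a tensor
\begin{equation}
\mathbf W\in\bigotimes_j\Lambda^{m_j}\Sym^j\Omega_K .
\end{equation}
In any local coordinates its components are the Wronskians $\det(\partial^\alpha f_i/\alpha!)_{\alpha\in\cA}$. Indeed, this matrix is block triangular in a $K$-basis adapted to the filtration. Since the $m_j$ are the same at $z$, the same argument shows that $\mathbf W$ is regular at $z$ and that its value there is the Pl\"ucker tensor of $\cV_k(q)$.

Let $\cO_E$ be the local ring of $E$, and let $\pi,\pi_2,\dots,\pi_{N-1}$ be local coordinates with $E=\{\pi=0\}$. There are two $\cO_E$-lattices $L\subset L'$ in $\Omega_K$. The first is generated by the regular one-forms on $Y$ near $z$, and the second by $d\pi/\pi,d\pi_2,\dots,d\pi_{N-1}$. By the theorem on elementary divisors, $L$ has a basis $\vartheta_l$ such that the $\pi^{-\omega_l}\vartheta_l$ form a basis of $L'$, with $\omega_l\ge0$. Taking determinants gives $\tr\omega=A(\ord_E)$.

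The components of $\mathbf W$ in the logarithmic basis are $\det(\pi^{\alpha_1}\partial^\alpha f_i/\alpha!)$. The operators $\pi^{\alpha_1}\partial^\alpha$ do not lower $\ord_E$. So the components of $\mathbf W$ in any basis of $L'$ have order at least $\sum_i\ord_Ef_i$.

On the other hand, let $c_\cA\in\cO_E$ be the components in the basis $\vartheta_l$. The components in the basis $\pi^{-\omega_l}\vartheta_l$ are $\pi^{\omega(\cA)}c_\cA$. Whenever the Pl\"ucker component $\cA$ at $z$ is non-zero, $c_\cA$ is a unit, and so $\omega(\cA)\ge\sum_i\ord_Ef_i$. This proves (\ref{reduce}).

\subsection{Bounding the weights}

We need two rules. First, suppose that keeping the lowest terms of the $q_I$, for an auxiliary grading diagonal in the same basis as $\omega$, gives a regular sequence $q^0$. The limit of $\cV_k(q)$ under that grading contains $\cV_k(q^0)$ and has the same dimension, so the two are equal. Taking the limit creates no new non-zero Pl\"ucker components. Hence
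\begin{equation}\label{rule1}
\mu_k(q,\omega)\le\mu_k(q^0,\omega).
\end{equation}

Second, suppose that each $q_I$ is homogeneous of $\omega$-weight $2\kappa_I$. Then $\mu_k$ is the total weight of $\cV_k(q)$. The character of (\ref{model}) is
\begin{equation}
\frac1{1-s}\prod_l\frac1{1-se^{\epsilon\omega_l}}\prod_I\frac{1-s^2e^{2\epsilon\kappa_I}}{1-se^{2\epsilon\kappa_I}} .
\end{equation}
Differentiating at $\epsilon=0$ gives
\begin{equation}\label{rule2}
\mu_k(q,\omega)=C_k\,\tr\omega+D_k\sum_I\kappa_I,\qquad
\sum_kC_ks^k=\frac{sH(s)}{1-s},\qquad\sum_kD_ks^k=\frac{2sH(s)}{1-s^2}.
\end{equation}
Both $C_k$ and $D_k$ are asymptotic to $k\cN_k/N$.

We now prove that for all non-negative weights
\begin{equation}\label{linear}
\mu_k(q,\omega)\le\Big(C_k+\frac n{a+3}D_k\Big)\tr\omega .
\end{equation}
Any two filtrations of a vector space have a common adapted basis. So we can choose a splitting $T=T_1\oplus T_2$ compatible with $\omega$, and use (\ref{rule1}) to drop the terms of $q$ involving $T_2$. It is therefore enough to treat the quadrics (\ref{normal}), regarded as functions on $T_1\oplus T_2$.

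These quadrics have a large symmetry group, which we exploit by Kempf's argument \cite{Kempf}. Let $\Phi(\omega)$ be the left side of (\ref{linear}) minus the right side, and suppose that it is positive somewhere. Only finitely many patterns of non-zero Pl\"ucker components can occur, so $\Phi$ attains a maximum on the non-negative filtrations with $\sum_l\omega_l^2=1$. The maximizer is unique. Two distinct maximizers would have a common basis, in which $\Phi$ is concave and homogeneous, and their normalized sum would give a larger value.

The maximizer is therefore invariant under sign changes of the $x_I$, simultaneous permutations of the $x_I$ and $y_I$, $O(d-3)$ and $GL(T_2)$. The $x$ space, the $y$ space and $T_2$ are inequivalent irreducible representations of this group, unless $T_2=0$. So the weights take constant values $\omega_x$ and $\omega_y$ on the first two, and
\begin{equation}\label{trace}
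\tr\omega\ge n\,\omega_x+(a+3-n)\,\omega_y .
\end{equation}
It remains to find a degeneration $q^0$ with $\sum_I\kappa_I\le n\,\tr\omega/(a+3)$.

If $\omega_x\le\omega_y$, take $q^0_I=x_I^2$. If $\omega_x>\omega_y$ and $d\ge6$, take $q^0_I=y_I\cdot y_I$. These are the equations of $X_{n,d-3}$, so they form a regular sequence by Section \ref{sec:Ring}. In both cases $\sum_I\kappa_I=n\min(\omega_x,\omega_y)$, and (\ref{trace}) gives the required bound.

Finally let $\omega_x>\omega_y$ and $d=4$ or $5$. Give auxiliary degree $0$ to $x_n$, degree $1$ to the first components $y_{I1}$ with $I<n$, and degree $2$ to the other independent coordinates. Then $q^0=(y_{11}^2,\dots,y_{n-1,1}^2,x_n^2)$, and
\begin{equation}
\sum_I\kappa_I=n\omega_y+(\omega_x-\omega_y)\le n\omega_y+\frac{n^2}{a+3}(\omega_x-\omega_y)\le\frac{n\,\tr\omega}{a+3},
\end{equation}
because $a+3\le3n-2\le n^2$. In every case (\ref{rule1}) and (\ref{rule2}) give $\Phi\le0$ at the maximizer. This proves (\ref{linear}).

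Together, (\ref{reduce}) and (\ref{linear}) bound the log canonical threshold of the divisor $\prod_if_i=0$ on $Y^\circ$. The bound therefore extends from divisors $E$ to all valuations centred there:
\begin{equation}
\sum_iu(f_i)\le\Big(C_k+\frac n{a+3}D_k\Big)A(u).
\end{equation}
Dividing by $k\cN_k$, letting $k\to\infty$ and using $a+n=N$ gives (\ref{generic}).

\section{\label{sec:Null} Counting and construction with null subspaces}

We are left with the case where the momenta at a general point of $Z$ span a null subspace, of dimension $\rho\ge1$ say. For even $d$ the null subspaces of dimension $d/2$ form two families, which are exchanged by reflections. Since $Z$ is irreducible and invariant, $\rho<d/2$. We will contradict (\ref{bad2}).

\subsection{A Lichnerowicz bound for several functions}

Let $\eta$ be the generic point of a codimension $c$ subvariety of $X_0$, invariant under the torus generated by $\xi$, and suppose that $X_0$ is smooth at $\eta$. Let $\nu$ be a monomial valuation with positive weights in homogeneous local coordinates at $\eta$. Suppose that $f_1,\dots,f_c$ are linear forms in the $p_I$ which form a system of parameters at $\eta$. Then
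\begin{equation}\label{lich}
\sum_{l=1}^c\nu(f_l)\le w\,A(\nu).
\end{equation}
For $c=1$ this contains the bound $w\ge1$ of \cite{GMSY}.

To prove it, put $\nu_l=\nu(f_l)>0$. Order the multi-indices $\alpha\in\mathbb{N}^c$ by $\sum_l\alpha_l\nu_l$, breaking ties lexicographically. Filter the local ring $\cO_\eta$ by the ideals $(f^\beta:\beta\ge\alpha)$. The $f_l$ form a regular sequence, so every graded piece is a copy of $\cO_\eta/(f_1,\dots,f_c)$. Multiplication by $f_l$ maps the piece $\alpha$ isomorphically to the piece $\alpha+1_l$, in which $\alpha_l$ is raised by one.

Restrict this filtration to the coordinate ring of $X_0$. It is compatible with the grading, and multiplication by $f_l$ remains injective on graded pieces. If $H_\alpha(s)$ counts the piece $\alpha$ by $\xi$-weight, then for $0<s<1$
\begin{equation}\label{mono}
H_{\alpha+1_l}(s)\ge s^wH_\alpha(s).
\end{equation}
As a sequence in $\alpha_l$, $H_\alpha$ is thus a non-negative combination of geometric sequences of ratio $s^w$, each starting at some $\alpha_l\ge0$. For $t>0$, inserting a factor $s^{t\nu_l\alpha_l}$ multiplies the sum of each such sequence by at most $(1-s^w)/(1-s^{w+t\nu_l})$. The insertion preserves (\ref{mono}) for the other indices. Treating the indices in turn gives
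\begin{equation}\label{sum}
\sum_\alpha H_\alpha(s)\,s^{t\sum_l\nu_l\alpha_l}\le\prod_l\frac{1-s^w}{1-s^{w+t\nu_l}}\ \sum_\alpha H_\alpha(s).
\end{equation}

Let $\xi_t$ be the torus invariant valuation equal to $\xi+t\nu$ on homogeneous functions. It is centred at the vertex and has $A(\xi_t)=N+tA(\nu)$. A function representing the piece $\alpha$ has $\nu\ge\sum_l\alpha_l\nu_l$. So with $s=e^{-\epsilon}$, the left side of (\ref{sum}) is an upper bound for the sum in (\ref{vol}) for $\xi_t$. Since $\xi$ minimizes the normalized volume,
\begin{equation}
1\le\frac{A(\xi_t)^N\vol(\xi_t)}{N^N\vol(\xi)}\le\Big(1+\frac{tA(\nu)}N\Big)^N\prod_l\Big(1+\frac{t\nu_l}w\Big)^{-1}.
\end{equation}
The term of first order in $t$ gives (\ref{lich}).

\subsection{Systems of parameters}

Let $Z_j$ be the closure of the image of $X_0$ under $(p_1,\dots,p_j)$, where $j=2$ or $3$. Choose a general point of $X_0$, with image $z\in Z_j$. Both spaces, and the map between them, are smooth there.

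Use light cone coordinates $p_I=(g_I,B_I,h_I)$ with
\begin{equation}
p_I\cdot p_J=B_I\cdot B_J-g_I\cdot h_J-h_I\cdot g_J .
\end{equation}
The blocks $g_I,h_I$ have one component if $\rho=1$ and two if $\rho\ge2$. A second subscript labels components. Let $g$ denote $g_1$ in the first case and the matrix with rows $g_1,g_2$ in the second. Choose the frame so that, at $z$, we have $g=1$ and the $B$ and $h$ components of $p_1,p_2$ vanish.

In each case below, local coordinates on $Z_j$ consist of $g$ and $c$ homogeneous transverse coordinates vanishing at $z$. We take $\eta$ on the zero locus in $X_0$ of the transverse coordinates, and define $\nu$ by assigning them weights. To check that $c$ functions vanishing on this locus form a system of parameters, it suffices to show that $z$ is an isolated common zero on the slice $g=1$.

\emph{The case $\rho=1$.} Subtracting a constant multiple of $p_1$ from $p_2$, write $p_2=\tau p_1$ with $\tau(z)=0$. The function $\tau$ is not constant, since $Z$ lies in no hyperplane. It is invariant under $O(d)$, which is transitive on non-zero null vectors. So we may take $B_1$ and $\tau$ as the transverse coordinates on $Z_2$. Give them weight one, so that $A(\nu)=d-1$, and take
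\begin{equation}\label{par1}
B_{11}-g_2,\qquad B_{1\mu}\ \ (2\le\mu\le d-3),\qquad2h_1-B_{21},\qquad h_2 .
\end{equation}
The first $d-3$ functions have order $1$, and the last two have orders $2$ and $3$. On the slice, the first $d-3$ equations reduce $2h_1-B_{21}$ to $B_{1,d-2}^2$. When this also vanishes, $h_2=\tau^3/2$. The zero is isolated, and (\ref{lich}) gives
\begin{equation}\label{w1}
w\ge\frac{d+2}{d-1}.
\end{equation}
This exceeds $N/a$ exactly when $n(2d-5)>3d$. In our range the only exceptions are $(n,d)=(4,4)$ and $(3,5)$, where the two numbers are equal. These are excluded in Appendix \ref{app}.

\emph{Coordinates for $\rho\ge2$.} By symmetry $p_1,p_2$ are independent. Since $O(d)$ is transitive on null frames, $Z_2$ is the closure of the space of all of them. If $n=3$ this would force $Z=Y$. So $n\ge4$, and (\ref{bad2}) implies
\begin{equation}\label{upper}
w\le1+\frac n{(d-2)n-d}\le1+\frac4{3d-8}.
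\end{equation}
The transverse coordinates on $Z_2$ are $B_1,B_2\in\mC^{d-4}$, with weight $1$, and $\gamma=\frac12(g_2\cdot h_1-g_1\cdot h_2)$, with weight $2$. Their weights add up to $2d-6$. The components of $h_1,h_2$ have order $2$. On the slice,
\begin{equation}
h_1=\Big(\tfrac12B_1\cdot B_1,\ \tfrac12B_1\cdot B_2+\gamma\Big),\qquad
h_2=\Big(\tfrac12B_1\cdot B_2-\gamma,\ \tfrac12B_2\cdot B_2\Big).
\end{equation}

\emph{The case $\rho\ge3$.} Here $d\ge7$. Take the four components of $h_1,h_2$, together with $2d-11$ linear forms in $B_1,B_2$ which cut out the subspace
\begin{equation}
B_1=(b_1,0,b_3,0,\dots,0),\qquad B_2=(0,b_2,b_3,0,\dots,0).
\end{equation}
The equations give $\gamma=b_3=0$ and then $b_1=b_2=0$. The orders add up to $2d-3$, so
\begin{equation}\label{w3}
w\ge1+\frac3{2d-6}.
\end{equation}

\emph{The case $\rho=2$.} Here $d\ge5$ and we use $Z_3$. Subtracting constant multiples of $p_1,p_2$ from $p_3$, write $p_3=\tau p_1+\tau'p_2$ with $\tau(z)=\tau'(z)=0$. The pair $(\tau,\tau')$ is $O(d)$ invariant, and it is not constant since $Z$ lies in no hyperplane. So $Z_3$ is locally the product of $Z_2$ with either a curve in the $(\tau,\tau')$ plane or the whole plane. We give the new transverse coordinates weight $1$. Then $g_3$ has order at least $1$ and $h_3$ has order at least $3$.

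For a curve we may assume, exchanging $p_1$ and $p_2$ if necessary, that $\tau$ is a coordinate on it. Then $A(\nu)=2d-5$. Take
\begin{equation}
B_{1\mu},\ B_{2\mu}\ \ (\mu\ge2),\qquad g_{31}-B_{11},\qquad h_{21},\qquad h_{22},\qquad h_{31}.
\end{equation}
On the slice, $h_{22}=0$ gives $B_{21}=0$, and $h_{21}=0$ gives $\gamma=0$. Then $B_{11}=\tau$ and $h_{31}=\tau^3/2$, so the zero is isolated. The orders add up to at least $2d-2$, and
\begin{equation}\label{w2a}
w\ge1+\frac3{2d-5}.
\end{equation}

For the whole plane $A(\nu)=2d-4$. Take
\begin{equation}
B_{1\mu},\ B_{2\mu}\ \ (\mu\ge2),\qquad g_{31}-B_{11},\qquad g_{32}-B_{21},\qquad h_{12},\qquad h_{31},\qquad h_{32}.
\end{equation}
On the slice we get $B_{11}=\tau$, $B_{21}=\tau'$ and $\gamma=-\tau\tau'/2$. Then $h_{32}=\tau'^3/2$ and $h_{31}=\tau^3/2+\tau\tau'^2$, so the zero is isolated. The orders add up to at least $2d$, and
\begin{equation}\label{w2b}
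w\ge1+\frac4{2d-4}.
\end{equation}

For $d\ge5$, each of (\ref{w3}), (\ref{w2a}) and (\ref{w2b}) contradicts (\ref{upper}). Every possibility for $Z$ is now excluded. Hence $Y_{n,d}$ is K-polystable in the range (\ref{range}) with $d\ge4$.

\subsection{The metric}

By (a), $Y$ has a K\"ahler-Einstein metric. The set of these metrics is the quotient of the connected automorphism group, which is reductive, by a maximal compact subgroup \cite{BBEGZ}. Cartan's fixed point theorem then shows that any compact group of automorphisms preserves one of them.

For $d=3$ and $n\ge5$, choose a $\mathbb{Z}_2^{\,n}$ invariant metric on $Y_{3,n}$. The quotient map to $Y_{n,3}$ given by (\ref{dual}) is unramified in codimension one, so the metric descends. Thus $Y_{n,3}$ is K\"ahler-Einstein, and it is K-polystable by (a).

In all cases, choose the metric invariant under $O(d,\mathbb{R})\times S_n$. It is proportional to the curvature of an invariant Hermitian norm $\|p\|$ on $\cO(-1)$. The Calabi ansatz $r=\|p\|^{a/N}$ turns the Einstein equation on $Y$ into
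\begin{equation}
(i\partial\bar\partial r^2)^N=\hbox{const}\cdot\Omega_X\wedge\bar\Omega_X,\qquad
\Omega_X=\mathrm{Res}\,\frac{d^{\,d(n-1)}p}{(p_1\cdot p_1)\cdots(p_n\cdot p_n)} .
\end{equation}
This is the Ricci-flat equation on $X$, and the result stated in the Introduction is proved.

A permutation multiplies the volume form of $W$ by its sign to the power $d$, and reordering the quadrics in the residue contributes one more sign. The fixed loci lie in the sets $p_I=p_J$, which have codimension at least two. So $\Omega_X$ descends to (\ref{cone}) when $d$ is odd. When $d$ is even only its square descends, and $\Omega_X$ itself is defined on the double cover $X/A_n$.

The counting of primaries now has a metric meaning. A primary of dimension $n(d-2)/2+k$ is a holomorphic function growing as $r^\lambda$, with $\lambda=kN/a$. It restricts to an eigenfunction of the Laplacian on the Sasaki-Einstein link $r=1$, with eigenvalue $\lambda(\lambda+2N-2)$. The leading pole of the Hilbert series gives the volume of the link \cite{MSY}. From (\ref{hilb}),
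\begin{equation}
\frac{\mathrm{Vol}(\hbox{link of }X_{n,d}/S_n)}{\mathrm{Vol}(S^{2N-1})}=\frac{2^n}{n!}\Big(\frac aN\Big)^N .
\end{equation}
In four dimensions $a/N=(2n-4)/(3n-4)$. For four fields the cone has complex dimension $8$ and the volume ratio is $1/384$.

The metric descends to the quotient by any subgroup of $S_n$, so the other two theories considered in \cite{DRRR} are covered as well. Take the number of colours $N_c\ge n$, so that there are no relations among index contractions, and assume (\ref{range}) for the total number of fields. The singlet primaries with $2n$ fields in the $O(N_c)$ vector model are the functions on
\begin{equation}
X_{2n,d}/S_n[S_2].
\end{equation}
Those with $n$ fields in the $U(N_c)$ matrix model are the functions on
\begin{equation}
(X_{n,d}\times S_n)/S_n=\bigsqcup_{[\sigma]}X_{n,d}/C(\sigma),
\end{equation}
where $[\sigma]$ runs over conjugacy classes and $C(\sigma)$ is the centralizer. Every component of these spaces is a Ricci-flat K\"ahler cone, with no restriction to a holomorphic sector.

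\appendix

\section{Two borderline cases}\label{app}

Let $\rho=1$ and $(n,d)=(3,5)$ or $(4,4)$. Then (\ref{bad2}) and (\ref{w1}) force $w=N/a$. By Section \ref{sec:Stability} we are in the situation of (d). So $X_0$ is the cone over a K-semistable Fano variety $Y_0$, polarized by a Weil divisor $H_0$ with $-K_{Y_0}\sim aH_0$.

By $O(d)$ invariance, $Z=\mP Q\times Z'$, where $Z'\subset\mP^{n-2}$ is irreducible and lies in no hyperplane. So either $Z'=\mP^{n-2}$, or $n=4$ and $Z'$ is a plane curve other than a line.

In the latter case we use $Z_3$. Subtracting constant multiples of $p_1,p_2$ from $p_3$ gives $p_3=\psi(\tau)p_1$, where $\psi$ is not identically zero and vanishes to order at least two. Replace $h_2$ by $h_3$ in (\ref{par1}). The zero is still isolated, and the orders are at least $1,2,4$. So $w\ge7/3$, contradicting $w=2$.

Now let $Z'=\mP^{n-2}$, so that $\dim Z=4$ in both cases. The $p_I$ give a dominant rational map $\phi:Y_0\dashrightarrow Z$. Normalize degrees on $Y_0$ so that $H_0$ has degree one. Let $\delta_1,\delta_2$ be the degrees of the pulled back hyperplane classes of $\mP Q$ and $\mP^{n-2}$. Let $\delta_F\ge0$ be the degree of the fixed divisor $F$ of the linear system spanned by the $p_I$. Then
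\begin{equation}\label{deg}
\delta_1+\delta_2+\delta_F=1 .
\end{equation}

The cotangent sheaf of $Y_0$ has slope $-a/(N-1)$. Away from codimension two, it contains the pullback of the cotangent sheaf of each factor of $Z$. By (e),
\begin{equation}\label{s1}
\delta_1\ge\frac a{N-1},\qquad\delta_2\ge\frac{n-2}{n-1}\,\frac a{N-1}.
\end{equation}

On the smooth locus, $\mathcal E$ is the sheaf of first jets of $\cO(H_0)$, twisted by $\cO(-H_0)$. It has slope $-a/N$. Consider the saturated subsheaf generated by the first jets of the $p_I$. It has rank five, it contains $\phi^*\Omega_Z\subset\Omega$, and its image in $\cO$ contains $\cO(-F)$ in codimension one. So (e) gives
\begin{equation}\label{s2}
(d-2)\delta_1+(n-1)\delta_2+\delta_F\ge\frac{5a}N .
\end{equation}

For $(n,d)=(3,5)$ we have $a=4$ and $N=7$. Adding (\ref{s2}) to the second inequality in (\ref{s1}), and using (\ref{deg}), gives $3\ge\frac{20}7+\frac13=\frac{67}{21}$. For $(n,d)=(4,4)$ we have $a=4$ and $N=8$. Adding (\ref{s2}) to the first inequality in (\ref{s1}) gives $3\ge\frac52+\frac47=\frac{43}{14}$. Both inequalities are false, so neither case occurs.

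\end{document}
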